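\documentclass[reqno]{amsart}

\usepackage{amssymb,amsmath}
\usepackage{a4wide}
\usepackage{hyperref}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{conjecture}[theorem]{Conjecture}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\cO}{\mathcal{O}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\Spr}{\mathrm{Spr}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Orb}{\mathrm{Orb}}
\newcommand{\Int}{\mathrm{Int}}
\newcommand{\Kl}{\mathrm{Kl}}
\newcommand{\diag}{\mathrm{diag}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\QQ}{\mathbb{Q}}
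\newcommand{\ZZ}{\mathbb{Z}}

\begin{document}

\title[Generic purity and Jacquet--Rallis orbital integrals]{Generic purity of generalized affine Springer fibers, and Kloosterman sums in the Jacquet--Rallis fundamental lemma}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $V$ be an arbitrary representation of a connected complex reductive group $G$. We show that the generalized affine Springer fiber of any vector with generic leading term has pure homology, and we express this homology through Hessenberg varieties. Thus the generalized purity conjecture holds for all $(G,V)$, with genericity as the mild condition. We then apply the paving to the Jacquet--Rallis representation. In every rank $n\geq 4$ we evaluate a family of its orbital integrals exactly, in terms of Kloosterman sums. For odd $n$ we do the same for the intersection numbers of the arithmetic fundamental lemma. Unlike ordinary orbital integrals on $GL_n$, these quantities are not polynomial in the size of the residue field: plane quartics, Calabi--Yau varieties of every dimension and Fourier coefficients of a cusp form all occur. We also exhibit a regular semisimple Jacquet--Rallis fiber which is not pure.
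\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Orbital integrals over local fields count points on the affine Springer fibers of Kazhdan--Lusztig \cite{KL88}. Goresky--Kottwitz--MacPherson \cite{GKM04} conjectured that these fibers have pure homology, and proved this for equivalued elements \cite{GKM06}. For symplectic and orthogonal groups the point counts involve curves of positive genus, as Bernstein--Kazhdan \cite[Appendix]{KL88} and Hales \cite{Hal94} discovered. For $GL_n$ they are elementary: by Kivinen--Tsai \cite{KT22}, they are polynomials in the size $q$ of the residue field, for all tamely ramified elements.

Any vector $v$ in any representation $V$ defines a \emph{generalized affine Springer fiber} $\Spr_v$ \cite{GKM06}. Such fibers produce modules \cite{HKW23,GK23} over Coulomb branch algebras \cite{BFN18}, and they count the orbital integrals of relative trace formulas. Deng--Su recorded the following expectation.

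\begin{conjecture}[{\cite[Conj.~1.1]{DS25}}]\label{conj:purity}
The (co)homology of $\Spr_v$ is pure, provided that suitable mild conditions hold.
\end{conjecture}

Two kinds of results are known. The paving of \cite[\S3]{GKM06} applies when the leading term of $v$ is a \emph{good} vector. But if $V^G=0$, good vectors can exist only when $\dim V\leq 3\dim G$ (Remark~\ref{rem:good}). For a given semisimple group, this leaves finitely many such $V$. In another direction, Gorsky--Mazin--Oblomkov \cite{GMO25} and Deng--Su \cite{DS25} treat the vectors of $\mathfrak{gl}_n$ and $\mathfrak{gl}_n\oplus\CC^n$ which come from generic planar curve singularities. Deng--Su also suggest that Conjecture~\ref{conj:purity} should matter for relative fundamental lemmas.

\subsection*{Main results}

We prove Conjecture~\ref{conj:purity} for \emph{every} pair $(G,V)$, the mild condition being genericity of the leading term. We then work out the consequences for the relative fundamental lemma of Jacquet--Rallis.

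Let $V=V_1\oplus\dots\oplus V_s$ be a representation of a connected complex reductive group $G$. For $a\in\ZZ^s$, let $t^a$ act on $V_i((t))$ by $t^{a_i}$.

\begin{theorem}[Thm.~\ref{thm:paving}, Cor.~\ref{cor:purity}]\label{thm:main1}
There is a dense open subset $V^\circ\subset V$ with the following property. Let $a\in\ZZ^s$, let $x\in V[[t]]$ have constant term $\bar x\in V^\circ$, and put $v=t^ax$. Then $\Spr_v$ is paved by iterated affine bundles over smooth projective varieties $Y_\lambda(\bar x)$, indexed by the dominant cocharacters $\lambda$, and
\[
H_i(\Spr_v,\QQ)\cong\bigoplus_\lambda H_{i-2d_\lambda}(Y_\lambda(\bar x),\QQ)(d_\lambda).
\]
In particular, the homology of $\Spr_v$ is pure.
\end{theorem}

The varieties $Y_\lambda(\bar x)$ and the integers $d_\lambda$ are explicit (Definition~\ref{def:hessenberg}). It follows that a generic vector of any $G[[t]]$-stable lattice in $V((t))$ has a pure fiber (Corollary~\ref{cor:lattice}).

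Our second result concerns $G=GL_n$ acting on triples $v=(\gamma,u,w)$, consisting of a matrix, a vector and a covector. Let $F$ be a non-archimedean local field with ring of integers $\cO$, uniformizer $\varpi$ and residue field $\FF_q$. The \textbf{Jacquet--Rallis orbital integral} \cite{JR11} of $v$ is a lattice-counting polynomial $Z_v(T)$. Depending on the parity of $v$, either $Z_v(-1)$ is a unitary orbital integral $\Orb(v)$, or $Z_v'(-1)$ is an intersection number $\Int(v)$ on a Rapoport--Zink space. These are the fundamental lemma \cite{Yun11,BP21} and the arithmetic fundamental lemma \cite{Zha21,MZ24}; see Section~\ref{subsec:JR}. Their proofs do not evaluate either side. Explicit evaluations have been carried out in small rank \cite{Zha12,Che25} and for minuscule elements \cite{RTZ13,HLZ19}, and they gave elementary answers.

Let $E/F$ be unramified of degree $n$. Write $\cO_E=\cO[\theta]$, and let $f$ be the minimal polynomial of $\theta$. For $c\in\cO_E^\times$ and $b\geq0$, consider the following triple on the $F$-vector space $E$:
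\[
v_b(c):=\bigl(\varpi\theta,\ \varpi^bcf'(\theta),\ \Tr_{E/F}\bigr).
\]
Using the same letters for reductions modulo $\varpi$, put
\begin{align*}
N_1(c)&:=\#\{z\in\FF_{q^n}^\times/\FF_q^\times:\ \Tr(z)=\Tr(c/z)=0\},\\
N_2(c)&:=\#\{z\in\FF_{q^n}^\times/\FF_q^\times:\ \Tr(z)=\Tr(\theta z)=\Tr(c/z)=0\}.
\end{align*}

\begin{theorem}[Section~\ref{subsec:formula}]\label{thm:main2}
Let $n\geq4$ and $e:=\binom{n-1}{2}$. There are polynomials $P_n,Q_n\in\ZZ[q,T]$, depending only on $n$, such that for all $F$, $\theta$ and $c$,
\begin{align*}
Z_{v_{n-3}(c)}(T)&=P_n(q,T)+q^{e}\,N_1(c)\,T^{n(n-2)},\\
Z_{v_{n-4}(c)}(T)&=Q_n(q,T)+q^{e-1}\,N_2(c)\,T^{n(n-3)}(1+T+\dots+T^n).
\end{align*}
Consequently, if $F$ is $p$-adic and $q>n$ is odd, then
\begin{align*}
\Orb(v_{n-3}(c))&=P_n(q,-1)+(-1)^nq^eN_1(c),\\
\Int(v_{n-4}(c))&=\partial_TQ_n(q,-1)+\tfrac{n+1}{2}\,q^{e-1}N_2(c)\qquad(n\text{ odd}).
\end{align*}
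\end{theorem}

The polynomials are given in \eqref{eqn:PQ}. The number $N_1(c)$ is a sum of Kloosterman sums, up to elementary terms. It is also the point count of a family whose general member is a Calabi--Yau variety of dimension $n-3$ (Example~\ref{ex:CY}). For instance, for $n=6$ and $F=\QQ_p$ with $p>7$,
\[
\Orb(v_3(1))=P_6(p,-1)+p^{10}(p^3+p^2+1+b_p),
\]
where $b_p$ is the $p$-th Fourier coefficient of the newform of weight $4$ and level $6$ (Example~\ref{ex:modular}). For $n=5$, the intersection numbers count points on plane quartics, and no finite list of polynomials in $q$ describes them (Corollary~\ref{cor:nonpolynomial}). So the phenomenon of Bernstein--Kazhdan and Hales, which is absent from the ordinary orbital integrals of $GL_n$, is present in its relative ones.

Our third result shows that in Theorem~\ref{thm:main1}, ``generic'' cannot be weakened to ``regular semisimple'', even in the setting of the relative fundamental lemma.

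\begin{theorem}[Prop.~\ref{prop:impure}]\label{thm:main3}
For $n=4$ there is a regular semisimple triple $v=(\gamma,u,w)$ over $\CC((t))$, with $\gamma$ split and equivalued, such that the projective variety $\Spr_v$ is not pure.
\end{theorem}

The tower of affine bundles used below is that of \cite[\S3]{GKM06}. What is new is the way its transversality is obtained, without good vectors. For Theorem~\ref{thm:main1}, generic smoothness gives transversality at the bottom of the tower, and this propagates upwards. For Theorems~\ref{thm:main2} and~\ref{thm:main3} the bottom may be singular, and we prove transversality at all higher levels directly (Lemma~\ref{lem:JRtransversal}). Our results complement \cite{GMO25,DS25}, whose vectors are ramified. They make no claim about the purity conjecture of \cite{GKM04} for arbitrary regular semisimple elements of the adjoint representation.

\section{Preliminaries}

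\subsection{Generalized affine Springer fibers}

Let $\cO$ be a complete discrete valuation ring with uniformizer $\varpi$, fraction field $F$ and residue field $k$. We work in two settings:
\begin{enumerate}
\item[(I)] $k=\CC$, $\cO=\CC[[t]]$ and $\varpi=t$;
\item[(II)] $k=\FF_q$, and $F$ has any characteristic.
\end{enumerate}
Let $G$ be a split connected reductive group over $\cO$, with split maximal torus $A$. Let $V=V_1\oplus\dots\oplus V_s$ be a direct sum of representations on finite free $\cO$-modules. In (I), these data are defined over $\CC$. Put $K:=G(\cO)$, and let $\fg$ be the Lie algebra of $G_k$.

\begin{definition}
The \textbf{generalized affine Springer fiber} of $v\in V(F)$ is
\[
\Spr_v:=\{gK\in G(F)/K:\ g^{-1}v\in V(\cO)\}.
\]
In (II) we regard it as a set. In (I) it is a reduced ind-projective variety, and we call it \textbf{pure} if each $H_i(\Spr_v,\QQ)$ is pure of weight $-i$.
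\end{definition}

For $a\in\ZZ^s$, let $\varpi^a$ act on $V_i(F)$ by $\varpi^{a_i}$. \textbf{From now on}, $v=\varpi^ax$ with $x\in V(\cO)$. A bar denotes reduction modulo $\varpi$, and we call $\bar x\in V(k)$ the \textbf{leading term} of $v$.

\subsection{Hessenberg varieties and transversality}

Let $\fg_\alpha\subset\fg$ and $V_{i,\chi}\subset V_i(k)$ denote the weight spaces of $A$, including those of weight zero. For a dominant cocharacter $\lambda$ and $j\geq0$, set
\[
\fg_{\leq j}:=\bigoplus_{\langle\alpha,\lambda\rangle\leq j}\fg_\alpha,
\qquad
V_{\leq j}:=\bigoplus_{\langle\chi,\lambda\rangle-a_i\leq j}V_{i,\chi}.
\]
These subspaces are stable under the parabolic subgroup $P_\lambda\subset G_k$ with Lie algebra $\fg_{\leq0}$, and $\fg_{\leq j}\cdot V_{\leq0}\subset V_{\leq j}$.

\begin{definition}\label{def:hessenberg}
The \textbf{Hessenberg variety} of $\bar x$ and $\lambda$ is
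\[
Y_\lambda(\bar x):=\{gP_\lambda\in G_k/P_\lambda:\ \bar x\in gV_{\leq0}\}.
\]
We also set
\[
d_\lambda:=\sum_{j\geq1}\bigl(\dim\fg/\fg_{\leq j}-\dim V(k)/V_{\leq j}\bigr).
\]
For $j\geq0$, we call $\bar x$ \textbf{$j$-transversal} (with respect to $a$) if
\[
\fg\cdot\bar x+gV_{\leq j}=V(k)\qquad\text{for all $\lambda$ and all $gP_\lambda\in Y_\lambda(\bar x)(k)$}.
\]
\end{definition}

\noindent\textbf{Note.} Since $V_{\leq j}\subset V_{\leq j+1}$, a $j$-transversal vector is $(j+1)$-transversal.

\begin{lemma}\label{lem:generic}
In \textup{(I)}, there is a dense open subset $V^\circ\subset V$ such that, for every $\bar x\in V^\circ$ and every $a\in\ZZ^s$, the vector $\bar x$ is $0$-transversal and all the varieties $Y_\lambda(\bar x)$ are smooth.
\end{lemma}

\begin{proof}
Consider the proper morphism
\[
\pi:G\times^{P_\lambda}V_{\leq0}\to V,\qquad [g,y]\mapsto gy.
\]
Its fiber over $\bar x$ is $Y_\lambda(\bar x)$. At a point $gP_\lambda$ of this fiber, the image of $d\pi$ is $\fg\cdot\bar x+gV_{\leq0}$. The source of $\pi$ is smooth, so $\pi$ is smooth over a dense open subset of $V$, possibly with empty fibers.

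The group $P_\lambda$ is determined by a set of roots, and $V_{\leq0}$ is the sum of some of the $V_{i,\chi}$. Hence only finitely many morphisms $\pi$ arise as $\lambda$ and $a$ vary. Let $V^\circ$ be the intersection of the corresponding open sets.
\end{proof}

\begin{remark}\label{rem:good}
In \cite{GKM06}, $\bar x$ is called \emph{good} if no nonzero unstable vector of $V^*$ annihilates $\fg\cdot\bar x$. Suppose that $V^G=0$ and that $\bar x$ is good. Choose a regular dominant cocharacter which is orthogonal to no nonzero weight of $V$, and use it to write $V^*=V^*_-\oplus V^*_0\oplus V^*_+$. The spaces $V^*_\pm$ consist of unstable vectors, so they embed into $(\fg\cdot\bar x)^*$. The sum of the simple root vectors embeds $V^*_0$ into $V^*_+$, because its kernel consists of invariants. Hence $\dim V\leq3\dim G$.
\end{remark}

\subsection{Jacquet--Rallis orbital integrals}\label{subsec:JR}

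Let $G=GL_n$ and $V=\mathfrak{gl}_n\oplus\mathrm{std}\oplus\mathrm{std}^*$. For $v=(\gamma,u,w)$, the map $g\mapsto g\cO^n$ identifies $\Spr_v$ with the set of lattices $\Lambda\subset F^n$ such that
\[
\gamma\Lambda\subset\Lambda,\qquad u\in\Lambda,\qquad w(\Lambda)\subset\cO.
\]
The triple $v$ is \textbf{regular semisimple} if $u$ and $w$ are both cyclic for $\gamma$. Assume this, and assume that the characteristic polynomial of $\gamma$ is integral. Then every $\Lambda\in\Spr_v$ lies between the lattices
\[
\Lambda_0:=\cO[\gamma]u\qquad\text{and}\qquad\Lambda_0^\sharp:=\{z\in F^n:\ w(\cO[\gamma]z)\subset\cO\}.
\]

\begin{definition}
In (II), define
\[
Z_v(T):=\sum_{\Lambda\in\Spr_v}T^{\operatorname{length}(\Lambda/\Lambda_0)},
\qquad
\nu(v):=\operatorname{val}\det\bigl(w\gamma^{i+j}u\bigr)_{0\leq i,j<n}.
\]
\end{definition}

Let $\eta$ be the unramified quadratic character of $F^\times$, and give $K$ volume $1$. If $\Lambda_0=g_0\cO^n$, then
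\[
\int_{G(F)}\mathbf 1_{V(\cO)}(g^{-1}v)\,\eta(\det g)\,|\det g|^s\,dg=\eta(\det g_0)\,|\det g_0|^s\,Z_v(-q^s),\qquad s\in\CC.
\]
The sign $\eta(\det g_0)$ is the transfer factor.

Suppose now that $F$ is $p$-adic, that $q>n$ is odd, and that $\gamma$ is topologically nilpotent with distinct eigenvalues. Let $F'/F$ be the unramified quadratic extension, and let $\tau\in\cO_{F'}^\times$ have trace zero. The Cayley transform $\tilde\gamma=(1+\tau\gamma)(1-\tau\gamma)^{-1}$ lies in the symmetric space $S_n$ of \cite[\S2]{Zha21}. Since $\cO_{F'}[\tilde\gamma]=\cO_{F'}[\gamma]$, the triple $(\tilde\gamma,u,w)$ has the same orbital integral as $v$. It matches a pair $(g_W,u_W)\in U(W)\times W$, where $W$ is an $n$-dimensional hermitian space over $F'$. We use the following known theorems.
\begin{enumerate}
\item[(FL)] \cite{Yun11,BP21,Zha21} If $\nu(v)$ is even, let $\Orb(v)$ be the number of self-dual lattices in $W$ which are stable under $g_W$ and contain $u_W$. Then $\Orb(v)=Z_v(-1)$.
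\item[(AFL)] \cite{Zha21,MZ24} If $\nu(v)$ is odd, let $\Int(v)$ be the intersection number of the derived fixed point locus of $g_W$ with the Kudla--Rapoport divisor of $u_W$, on the unitary Rapoport--Zink space of signature $(1,n-1)$. Then $\Int(v)=Z_v'(-1)$.
\end{enumerate}

\section{Hessenberg paving and purity}

In this section $G$ and $V$ are arbitrary.

\subsection{The paving}

The Cartan decomposition gives
\[
\Spr_v=\bigsqcup_\lambda S_\lambda,\qquad S_\lambda:=\Spr_v\cap K\varpi^\lambda K/K.
\]

\begin{theorem}\label{thm:paving}
Suppose that $\bar x$ is $1$-transversal. Then $g\varpi^\lambda K\mapsto\bar gP_\lambda$, for $g\in K$, defines a map $S_\lambda\to Y_\lambda(\bar x)(k)$ with the following properties.
\begin{enumerate}
\item In \textup{(I)}, it is an iterated affine bundle of relative dimension $d_\lambda$.
\item In \textup{(II)}, each of its fibers has $q^{d_\lambda}$ elements.
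\end{enumerate}
\end{theorem}

\begin{proof}
\textbf{Step 1. The tower.}
Put
\[
K^\lambda:=K\cap\varpi^\lambda K\varpi^{-\lambda},\qquad
K_j:=\ker\bigl(K\to G(\cO/\varpi^j)\bigr),\qquad
L:=V(\cO)\cap\varpi^\lambda\varpi^{-a}V(\cO).
\]
The lattice $L$ is $K^\lambda$-stable, and $S_\lambda=\{g\in K/K^\lambda:\ x\in gL\}$. The weight decomposition of $V$ and the root subgroup decomposition of $K^\lambda$ give the following.
\begin{itemize}
\item For $j\geq0$, the image of $L\cap\varpi^jV(\cO)$ in $\varpi^jV(\cO)/\varpi^{j+1}V(\cO)=V(k)$ is $V_{\leq j}$.
\item The image of $K^\lambda$ in $G(k)$ is $P_\lambda(k)$.
\item For $j\geq1$, the image of $K^\lambda\cap K_j$ in $K_j/K_{j+1}=\fg$ is $\fg_{\leq j}$.
\end{itemize}
As $K_{j+1}$ acts trivially on $V(\cO/\varpi^{j+1})$, we may define
\[
S^j:=\{g\in K/K^\lambda K_{j+1}:\ x\in gL+\varpi^{j+1}V(\cO)\}.
\]
Then $S^0=Y_\lambda(\bar x)(k)$, and $S^j=S_\lambda$ for $j\gg0$.

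\medskip\noindent
\textbf{Step 2. The fibers of $S^j\to S^{j-1}$.}
Let $j\geq1$, and let $g\in K$ represent a point of $S^{j-1}$. Write $x=gl+\varpi^jy$ with $l\in L$ and $y\in V(\cO)$. The class
\[
\sigma(g):=\bar y\in V(k)/\bar gV_{\leq j}
\]
is independent of the choice of $l$. It vanishes exactly when $g$ represents a point of $S^j$.

The points of $K/K^\lambda K_{j+1}$ above the given point of $S^{j-1}$ are the $\kappa g$ with $\kappa\in K_j$. They form a torsor under $\fg/\bar g\fg_{\leq j}$. Let $\xi\in\fg$ be the class of $\kappa$. Since $gl$ reduces to $\bar x$, we have $\kappa gl\equiv gl+\varpi^j\xi\cdot\bar x$ modulo $\varpi^{j+1}$. Therefore
\[
\sigma(\kappa g)=\sigma(g)-\varphi_j(\xi),\qquad
\varphi_j:\fg/\bar g\fg_{\leq j}\to V(k)/\bar gV_{\leq j},\quad\xi\mapsto\xi\cdot\bar x.
\]
The vector $\bar x$ is $j$-transversal, so $\varphi_j$ is surjective. Thus every fiber of $S^j\to S^{j-1}$ is an affine space over $k$, of dimension $\dim\fg/\fg_{\leq j}-\dim V(k)/V_{\leq j}$. This proves (2).

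\medskip\noindent
\textbf{Step 3. The bundle structure.}
In (I), the constructions of Step~2 are algebraic in $g$. Over $S^{j-1}$, the map $\varphi_j$ is a surjection of vector bundles pulled back from $G/P_\lambda$. The map $\sigma$ is a morphism from a torsor under the first bundle to the second, with linear part $-\varphi_j$. Its zero locus $S^j$ is therefore a torsor under the vector bundle $\ker\varphi_j$. This proves (1).
\end{proof}

\subsection{Purity}

\begin{corollary}\label{cor:purity}
Theorem~\ref{thm:main1} holds for the open set $V^\circ$ of Lemma~\ref{lem:generic}.
\end{corollary}

\begin{proof}
Let $\bar x\in V^\circ$. It is $0$-transversal, hence $1$-transversal. By Theorem~\ref{thm:paving},
\[
H^i_c(S_\lambda,\QQ)\cong H^{i-2d_\lambda}(Y_\lambda(\bar x),\QQ)(-d_\lambda).
\]
This is pure of weight $i$, since $Y_\lambda(\bar x)$ is smooth and projective.

Enumerate the dominant cocharacters as $\lambda_1,\lambda_2,\dots$, compatibly with the dominance order. Then $X_r:=S_{\lambda_1}\cup\dots\cup S_{\lambda_r}$ is a projective variety. Suppose that $H^i(X_{r-1})$ is pure of weight $i$ for all $i$. Then the connecting maps $H^i(X_{r-1})\to H^{i+1}_c(S_{\lambda_r})$ vanish, and we get exact sequences
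\[
0\to H^i_c(S_{\lambda_r})\to H^i(X_r)\to H^i(X_{r-1})\to0.
\]
By induction, every $H^i(X_r)$ is pure of weight $i$. The sequences split, because polarizable pure Hodge structures are semisimple. Dualize and let $r\to\infty$.
\end{proof}

\begin{corollary}\label{cor:lattice}
In \textup{(I)}, let $M\subset V(F)$ be a $K$-stable lattice. There is a dense open subset of $M/tM$ such that $\Spr_v$ is pure for every $v\in M$ lying over it.
\end{corollary}

\begin{proof}
Write $V=\bigoplus_\rho W_\rho\otimes N_\rho$, with the $W_\rho$ irreducible and distinct. Since $M$ is $G(\CC)$-stable, $M=\bigoplus_\rho W_\rho\otimes M_\rho$ for lattices $M_\rho\subset N_\rho(F)$. Decompose $V$ into irreducible summands by choosing a basis of each $N_\rho$. By elementary divisors, $M=ht^aV(\cO)$ for some $a$ and some $h\in\prod_\rho GL(N_\rho)(\cO)$. The operator $h$ commutes with $G(F)$ and preserves $V(\cO)$, so $\Spr_{hv}=\Spr_v$. Now apply Corollary~\ref{cor:purity}.
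\end{proof}

\section{The Jacquet--Rallis fibers}

We return to the setting of Section~\ref{subsec:JR}, and take $a=(1,b,0)$ with $b\geq0$. Thus
\[
x=(\gamma_0,u_0,w_0)\in V(\cO),\qquad v=(\varpi\gamma_0,\ \varpi^bu_0,\ w_0).
\]

\subsection{Cells and dimensions via filtrations}

A \textbf{filtration} of $k^n$ is an increasing sequence $(U_j)_{j\in\ZZ}$ of subspaces, with $U_j=0$ for $j\ll0$ and $U_j=k^n$ for $j\gg0$. Its \textbf{type} is $m=(m_j)$, where $m_j:=\dim U_j$. Put $\delta_j:=m_j-m_{j-1}$. The points of $G_k/P_\lambda$ are the filtrations for which $\delta_j$ is the number of entries of $\lambda$ equal to $j$. If $gP_\lambda$ corresponds to $U_\bullet$, then
\begin{equation}\label{eqn:Vj}
gV_{\leq j}=\{X:\ XU_i\subset U_{i+j+1}\text{ for all }i\}\ \oplus\ U_{b+j}\ \oplus\ U_{-1-j}^\perp.
\end{equation}
So $\bigsqcup_\lambda Y_\lambda(\bar x)(k)$ is the set of \textbf{adapted} filtrations, that is, those satisfying
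\[
\bar\gamma_0U_j\subset U_{j+1}\ \text{ for all }j,\qquad\bar u_0\in U_b,\qquad\bar w_0(U_{-1})=0.
\]
In $d_\lambda$, the terms coming from $\fg$ and from the summand $\mathfrak{gl}_n\subset V$ telescope to $\dim\fg/\fg_{\leq1}$. Hence $d_\lambda$ equals
\begin{equation}\label{eqn:d}
d(m):=\sum_{i-j\geq2}\delta_i\delta_j-\sum_{j>b}(n-m_j)-\sum_{j<-1}m_j.
\end{equation}

\textbf{From now on}, assume that $\bar x$ is regular semisimple and that the characteristic polynomial $f$ of $\bar\gamma_0$ is separable. We may then identify $k^n$ with the \'etale algebra $B=k[\theta]=k[y]/(f)$, in such a way that
\[
\bar x=(\theta,\ cf'(\theta),\ \Tr),\qquad c\in B^\times.
\]
For $0\leq i\leq n$, let $B_i$ be the span of $1,\theta,\dots,\theta^{i-1}$. For $1\leq i\leq n-1$,
\begin{equation}\label{eqn:Bi}
B_i+\theta B_i=B_{i+1},\qquad\{z\in B_i:\ \theta z\in B_i\}=B_{i-1}.
\end{equation}
By Euler's formula, $\Tr(z/f'(\theta))$ is the coefficient of $\theta^{n-1}$ in $z$. Therefore
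\begin{equation}\label{eqn:euler}
z\in B_i\quad\Longleftrightarrow\quad\Tr\bigl(\theta^jz/f'(\theta)\bigr)=0\ \text{ for }0\leq j<n-i.
\end{equation}

The vectors $\gamma_0^iu_0$, $0\leq i<n$, form a basis of $\cO^n$. So $\Lambda_0$ lies in the $K$-orbit of the cocharacter with entries $b,b+1,\dots,b+n-1$. For $\Lambda\in S_\lambda$, the length of $\Lambda/\Lambda_0$ is therefore
\begin{equation}\label{eqn:length}
\ell(m):=nb+\binom n2-\sum_jj\delta_j.
\end{equation}
Similarly, $\nu(v)=n(n-1+b)$.

\begin{example}\label{ex:CY}
In (I), let $n\geq4$, $b=n-3$ and $\bar x\in V^\circ$. Let $Y$ be the variety of adapted filtrations with $m_j=j+2$ for $-2\leq j\leq n-2$. By \eqref{eqn:euler}, each $z\in B^\times$ with $\Tr(z)=\Tr(c/z)=0$ gives a point $U_j=zB_{j+2}$ of $Y$. Under $B\cong\CC^n$, these equations read
\[
z_1+\dots+z_n=0,\qquad\frac{c_1}{z_1}+\dots+\frac{c_n}{z_n}=0.
\]
They have solutions. Indeed, inside the hyperplane $\sum z_i=0$, the hypersurface $\sum_ic_i\prod_{j\neq i}z_j=0$ meets the coordinate hyperplanes only in a subset of codimension two. So $Y\neq\emptyset$.

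By \eqref{eqn:Vj}, $Y$ is the transverse zero locus, in the complete flag variety, of a section of the bundle
\[
\fg/\fg_{\leq1}\ \oplus\ \CC^n/U_{n-3}\ \oplus\ U_{-1}^*.
\]
The tangent bundle of the flag variety is $\fg/\fg_{\leq0}$. Its subbundle $\fg_{\leq1}/\fg_{\leq0}=\bigoplus_j\operatorname{Hom}(U_j/U_{j-1},U_{j+1}/U_j)$ has rank $n-1$ and determinant $U_{-1}^*\otimes\CC^n/U_{n-3}$. By adjunction, $Y$ has dimension $n-3$ and trivial canonical bundle. Theorem~\ref{thm:main1} now shows that $H_*(\Spr_v)$ contains a Hodge structure of level $n-3$. For $n=6$, the equations above define the Calabi--Yau threefolds studied by Hulek--Verrill \cite{HV05}.
\end{example}

\subsection{Transversality without genericity}

\begin{lemma}\label{lem:JRtransversal}
If $b\geq n-4$, then $\bar x$ is $1$-transversal.
\end{lemma}

\begin{proof}
Equip $V(k)$ with the nondegenerate pairing
\[
\langle(\gamma,u,w),(\gamma',u',w')\rangle=\tr(\gamma\gamma')+w'(u)+w(u').
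\]
Let $gP_\lambda$ correspond to an adapted filtration $U_\bullet$. Suppose that $(\gamma',u',w')$ is orthogonal to both $gV_{\leq1}$ and $\fg\cdot\bar x$. We must show that it is zero.

By \eqref{eqn:Vj}, the first orthogonality says that
\[
\gamma'U_j\subset U_{j-3}\ \text{ for all }j,\qquad u'\in U_{-2},\qquad w'(U_{b+1})=0.
\]
In particular, $\gamma'$ is nilpotent. The second says that
\begin{equation}\label{eqn:moment}
\tr([\xi,\theta]\gamma')+w'(\xi\bar u_0)-\Tr(\xi u')=0\qquad\text{for all }\xi\in\operatorname{End}_k(B).
\end{equation}
Write $w'=\Tr(\omega\,\cdot)$ with $\omega\in B$. Taking $\xi\in B$ in \eqref{eqn:moment} gives $u'=\omega\bar u_0$.

For $0\leq i\leq n-1$ we have $\theta^iu'\in U_{i-2}\subset U_{b+1}$, because $n-3\leq b+1$. Hence
\[
0=w'(\theta^iu')=\Tr(\theta^i\omega^2\bar u_0),\qquad0\leq i\leq n-1.
\]
So $\omega^2\bar u_0=0$. Since $\bar u_0$ is a unit and $B$ is reduced, $\omega=0$, and thus $u'=0$ and $w'=0$. Now \eqref{eqn:moment} says that $\gamma'$ commutes with $\theta$. Therefore $\gamma'$ is a nilpotent element of $B$, and $\gamma'=0$.
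\end{proof}

For the rest of the paper we count points in setting (II). By Theorem~\ref{thm:paving} and Lemma~\ref{lem:JRtransversal},
\begin{equation}\label{eqn:Z}
Z_v(T)=\sum_{U_\bullet\text{ adapted}}q^{d(m)}T^{\ell(m)}\qquad\text{for }b\geq n-4.
\end{equation}

\subsection{The orbital integrals}\label{subsec:formula}

Call an adapted filtration \textbf{one-sided} if $U_{-1}=0$ or $U_b=B$, and \textbf{two-sided} otherwise. By cyclicity of $\bar u_0$ and $\bar w_0$, every adapted filtration has $U_{-n}=0$ and $U_{b+n-1}=B$. So only finitely many types occur. Write $[i]:=(q^i-1)/(q-1)$.

\begin{lemma}\label{lem:onesided}
Suppose that $B$ is a field, or that $b=1$. Then the number of one-sided adapted filtrations of type $m$ is given by a polynomial in $\ZZ[q]$ which depends only on $m$ and $b$.
\end{lemma}

\begin{proof}
\textbf{Step 1.}
Consider the chains $(U_j)_{j\leq0}$ of prescribed dimensions, with $U_{j-1}+\theta U_{j-1}\subset U_j$ and $\Tr(U_{-1})=0$. By \eqref{eqn:euler} and \eqref{eqn:Bi}, we have $f'(\theta)U_j\subset B_{n+j}$ for $-n\leq j\leq0$. View $B_{n+j}$ as the space of binary forms of degree $n+j-1$. Our chains then correspond to the homogeneous ideals of $k[y_0,y_1]$ which contain $(y_0,y_1)^n$ and have a prescribed Hilbert function.

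Over any field, the homogeneous ideals of finite colength with a given lexicographic initial ideal form an affine space, whose dimension depends only on that initial ideal \cite{CV08}. So the number of chains is a polynomial in $\ZZ[q]$, independent of $f$.

\medskip\noindent
\textbf{Step 2.}
Let $b=1$. The adapted filtrations with $U_1=B$ are the chains of Step~1. Those with $U_{-1}=0$ correspond, via $U_j\mapsto U_{-j}^\perp$, to the chains of Step~1 for the transposed triple.

\medskip\noindent
\textbf{Step 3.}
Let $B$ be a field. Let $h(m)$ be the number of all filtrations of type $m$ with $\theta U_j\subset U_{j+1}$. The group $B^\times$ acts on these filtrations. It acts transitively on the nonzero vectors, and on the nonzero covectors. So the proportion of filtrations with $\bar u_0\in U_b$ is $[m_b]/[n]$, and the proportion with $\Tr(U_{-1})=0$ is $[n-m_{-1}]/[n]$. For a one-sided type, one of these two conditions is vacuous. The required number is therefore
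\begin{equation}\label{eqn:onesided}
h(m)\,\frac{[m_b]\,[n-m_{-1}]}{[n]^2}.
\end{equation}
Shifting the indices does not change $h(m)$. If we shift them so that $m_{-1}<m_0=n$, then $h(m)[n-m_{-1}]/[n]$ is the polynomial of Step~1. So \eqref{eqn:onesided} is a quotient of polynomials in $\ZZ[q]$, with monic denominator, depending only on $m$ and $b$. It takes integer values at all prime powers, so it lies in $\ZZ[q]$.
\end{proof}

\begin{remark}\label{rem:h}
The Betti numbers of the variety in Step~1 are those of a product of Grassmannians \cite{IY03}. This gives a closed formula. If the nonzero jumps of $m$ are consecutive, say $\delta_r,\dots,\delta_{r'}$, then
\[
h(m)=\frac{[n]}{[\delta_{r'}]}\prod_{j=r}^{r'-1}\binom{\delta_j+\delta_{j+1}-1}{\delta_j}_q.
\]
Otherwise $h(m)=0$.
\end{remark}

\begin{proof}[Proof of Theorem~\ref{thm:main2}]
Identify $\cO^n$ with $\cO_E$. Then $v_b(c)$ has the form considered in this section, with $B=\FF_{q^n}$. By Lemma~\ref{lem:onesided}, the one-sided filtrations contribute to \eqref{eqn:Z} the polynomial
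\[
R_{n,b}(q,T):=\sum_{m:\ m_{-1}=0\text{ or }m_b=n}h(m)\,\frac{[m_b][n-m_{-1}]}{[n]^2}\,q^{d(m)}T^{\ell(m)}.
\]
It remains to list the two-sided filtrations. We use two observations.
\begin{itemize}
\item $B$ has no $\theta$-stable subspace other than $0$ and $B$. So $m_j<m_{j+1}$, unless both are $0$ or both are $n$.
\item Every line in $B$ is $zB_1$, and every hyperplane is $zB_{n-1}$, for a unique $z\in B^\times/k^\times$.
\end{itemize}

\medskip\noindent
\textbf{Step 1. The case $b=n-3$.}
The subspaces $U_{-1},\dots,U_{n-3}$ are nonzero and proper, so they have dimensions $1,\dots,n-1$. Hence $U_{-2}=0$ and $U_{n-2}=B$. By \eqref{eqn:Bi}, $U_j=zB_{j+2}$ for a unique $z\in B^\times/k^\times$. By \eqref{eqn:euler}, this filtration is adapted exactly when $\Tr(z)=\Tr(c/z)=0$. So there are $N_1(c)$ two-sided filtrations. By \eqref{eqn:d} and \eqref{eqn:length}, each has $d(m)=e$ and $\ell(m)=n(n-2)$.

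\medskip\noindent
\textbf{Step 2. The case $b=n-4$.}
Now $m_{-2}<m_{-1}<\dots<m_{n-3}$. These are all the integers $0,1,\dots,n$ except one, which we call $\mu$. Moreover $U_{-3}=0$ and $U_{n-2}=B$, so $\mu$ determines the type. By \eqref{eqn:d} and \eqref{eqn:length},
\[
\ell(m)=n(n-2)-\mu,\qquad
d(m)=\begin{cases}e-1,&\mu\in\{0,1,n-1,n\},\\ e-2,&2\leq\mu\leq n-2.\end{cases}
\]
We count the adapted filtrations of each type, using \eqref{eqn:Bi} and \eqref{eqn:euler}.
\begin{enumerate}
\item Let $\mu\in\{0,1\}$. Write $U_{n-4}=zB_{n-1}$. Going down, $U_j=zB_{j+3}$ for $-1\leq j\leq n-4$. Finally, $U_{-2}=zB_1$ if $\mu=0$, and $U_{-2}=0$ if $\mu=1$. The filtration is adapted exactly when $\Tr(z)=\Tr(\theta z)=\Tr(c/z)=0$. So there are $N_2(c)$ of them.

\item Let $\mu\in\{n-1,n\}$. Write $U_{-1}=zB_1$. Going up, $U_j=zB_{j+2}$ for $-1\leq j\leq n-4$. Finally, $U_{n-3}=zB_{n-1}$ if $\mu=n$, and $U_{n-3}=B$ if $\mu=n-1$. The conditions are $\Tr(z)=\Tr(c/z)=\Tr(\theta c/z)=0$. The substitution $z\mapsto c/z$ shows that there are $N_2(c)$ solutions.

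\item Let $2\leq\mu\leq n-2$. Going up from the line $U_{-1}$ and down from the hyperplane $U_{n-4}$, the filtration takes the form
\[
zB_1\subset\dots\subset zB_{\mu-1}\subset z'B_{\mu+1}\subset\dots\subset z'B_{n-1}.
\]
The condition at the middle step is $zB_\mu\subset z'B_{\mu+1}$. By \eqref{eqn:Bi}, this means that $\beta:=z/z'$ lies in $B_2$. The other conditions are $\Tr(z)=0$ and $\Tr(\beta c/z)=0$. There are $[n-1]$ classes $z$ with $\Tr(z)=0$. For each of them, the second condition is one linear equation on $\beta\in\mathbb P(B_2)$. It has $q+1$ solutions if $\Tr(c/z)=\Tr(\theta c/z)=0$, and one solution otherwise. The total is $[n-1]+qN_2(c)$.
\end{enumerate}
In all three cases, the coefficient of $N_2(c)$ in \eqref{eqn:Z} is $q^{e-1}T^{n(n-2)-\mu}$. This proves the first two formulas, with
\begin{equation}\label{eqn:PQ}
P_n=R_{n,n-3},\qquad Q_n=R_{n,n-4}+q^{e-2}[n-1]\sum_{\mu=2}^{n-2}T^{n(n-2)-\mu}.
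\end{equation}

\medskip\noindent
\textbf{Step 3. The two fundamental lemmas.}
The number $\nu(v_{n-3}(c))=2n(n-2)$ is even. For odd $n$, the number $\nu(v_{n-4}(c))=n(2n-5)$ is odd, and the derivative of $T^{n(n-3)}(1+T+\dots+T^n)$ at $T=-1$ is $(n+1)/2$. Now apply (FL) and (AFL).
\end{proof}

\begin{example}\label{ex:small}
Evaluating \eqref{eqn:PQ} by means of Remark~\ref{rem:h} gives
\begin{align*}
n=4:&\qquad\Orb(v_1(c))=(q+1)(q^3+1)+q^3N_1(c),\\
n=5:&\qquad\Int(v_1(c))=13+11q-q^2+8q^3-2q^4-5q^5+2q^6-2q^7+3q^5N_2(c).
\end{align*}
Here $N_1(c)$ is the number of points on a plane cubic, and $N_2(c)$ is the number of points on a plane quartic.
\end{example}

\subsection{Connection to Kloosterman sums and modular forms}

Let $\psi$ be a nontrivial additive character of $\FF_q$. For $y\in\FF_{q^n}^\times$, put $\Kl_{q^n}(y):=\sum_{z\in\FF_{q^n}^\times}\psi(\Tr(z+y/z))$. Orthogonality of characters gives
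\[
(q-1)q^2N_1(c)=\sum_{\alpha,\beta\in\FF_q}\ \sum_{z\in\FF_{q^n}^\times}\psi\bigl(\Tr(\alpha z+\beta c/z)\bigr).
\]
Separating the terms with $\alpha\beta=0$, we obtain
\begin{equation}\label{eqn:kloosterman}
q^2N_1(c)=[n]-2+\sum_{y\in\FF_q^\times}\Kl_{q^n}(yc).
\end{equation}
For $y\in\FF_q^\times$, Carlitz \cite{Car69} showed that $\Kl_{q^n}(y)=-(\alpha_y^n+\beta_y^n)$, where $\alpha_y+\beta_y=-\Kl_q(y)$ and $\alpha_y\beta_y=q$. So for $c=1$, the orbital integrals of Theorem~\ref{thm:main2} encode the \textbf{moments of Kloosterman sums}. See \cite{Yun15} for the Galois representations attached to these moments.

\begin{example}\label{ex:modular}
Let $n=6$, $c=1$ and $q=p>7$. Put $M_i:=\sum_{y\in\FF_p^\times}\Kl_p(y)^i$, and let $b_p$ be the $p$-th Fourier coefficient of the newform of weight $4$ and level $6$. It is classical that
\[
M_2=p^2-p-1,\qquad M_4=2p^3-3p^2-3p-1.
\]
By \cite{HSGS01},
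\[
M_6=5p^4-10p^3-(b_p+9)p^2-5p-1.
\]
Hence
\[
\sum_{y\in\FF_p^\times}(\alpha_y^6+\beta_y^6)=M_6-6pM_4+9p^2M_2-2p^3(p-1)=p^3-b_pp^2+p-1.
\]
Now \eqref{eqn:kloosterman} gives $N_1(1)=p^3+p^2+1+b_p$. This is the formula stated in the introduction.
\end{example}

\begin{corollary}\label{cor:nonpolynomial}
Let $n=5$. There is no finite set $\mathcal P\subset\QQ[q]$ such that $\Int(v_1(c))\in\{P(q):P\in\mathcal P\}$ for all $F$, $\theta$ and $c$ as in the second part of Theorem~\ref{thm:main2}.
\end{corollary}

\begin{proof}
Every nonzero element of $\FF_{q^5}$ is invertible. So $N_2(c)=\#C(\FF_q)$, where $C$ is a plane quartic over $\FF_q$. Over $\overline{\FF}_q$, it is given by
\[
\sum_iz_i=\sum_iy_iz_i=0,\qquad\sum_ic_i\prod_{j\neq i}z_j=0,
\]
where $y_i$ and $c_i$ are the conjugates of $\theta$ and $c$.

Consider these equations in characteristic zero, with distinct $y_i$. The base points of the linear system in $(c_i)$ are the ten points $z_i=z_j=0$. The curve is smooth at these points if all $c_i\neq0$, so by Bertini's theorem it is smooth for general $(c_i)$. Hence there is a nonzero polynomial $D\in\ZZ[y_i,c_i]$, divisible by $\prod_{i<j}(y_i-y_j)\prod_ic_i$, whose nonvanishing implies smoothness over any field. The $y_i$ and $c_i$ are linear coordinates on $\FF_{p^5}^2\otimes_{\FF_p}\overline{\FF}_p$. So for large $p$, there is a pair $(\theta,c)\in\FF_{p^5}^2$ with $D\neq0$. Fix one. Then $C$ is a smooth curve of genus $3$ over $\FF_p$, with Frobenius eigenvalues $\alpha_1,\dots,\alpha_6$.

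For $5\nmid r$, the same pair defines a triple $v_1(c)$ over the unramified extension of $\QQ_p$ of degree $r$. There $N_2(c)=q+1-a_r$, with $q=p^r$ and $a_r=\sum_i\alpha_i^r$. Suppose that $\mathcal P$ exists. By Theorem~\ref{thm:main2}, each such $a_r$ is the value at $q$ of one of finitely many rational functions. Since $|a_r|\leq6\sqrt q$, the numbers $a_r$ with $5\nmid r$ are bounded.

Put $\Phi(X)=\sum_i(1-\alpha_iX)^{-1}$. It follows that
\[
\sum_{5\nmid r}a_rX^r=\Phi(X)-\frac15\sum_{\zeta^5=1}\Phi(\zeta X)
\]
has no pole on $|X|=p^{-1/2}$. So the multiset $\{\alpha_1,\dots,\alpha_6\}$ is invariant under the fifth roots of unity. This is impossible, as $5\nmid6$.
\end{proof}

\subsection{A regular semisimple fiber which is not pure}

\begin{proposition}\label{prop:impure}
In \textup{(I)}, let $n=4$ and
\[
v=\bigl(t\cdot\diag(0,1,2,3),\ \ t\cdot(-6,2,-2,54)^\top,\ \ (1,1,1,1)\bigr).
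\]
Then $v$ is regular semisimple, and the projective variety $\Spr_v$ is not pure.
\end{proposition}

\begin{proof}
Here $b=1$ and $\gamma_0=\diag(y_i)$, with $(y_i)=(0,1,2,3)$. The entries of $u_0$ are $c_if'(y_i)$, with $(c_i)=(1,1,1,9)$. So $x$ is regular semisimple over $\ZZ[1/6]$. Over $\ZZ[1/6][[t]]$, the quotient $\Lambda_0^\sharp/\Lambda_0$ is a finite free $\ZZ[1/6]$-module. Its subbundles stable under $t$ and $\gamma$ form a projective model of $\Spr_v$. We count the points of this model over $k=\FF_q$, in characteristic $p>3$.

\medskip\noindent
\textbf{Step 1. Reduction to a cubic.}
By Lemma~\ref{lem:onesided}, the one-sided filtrations contribute a polynomial $P(q)$ to $Z_v(1)$.

Let $U_\bullet$ be two-sided. Neither $U_{-1}$ nor $U_1$ is $\gamma_0$-stable, since $w_0$ and $u_0$ are cyclic. So $U_{-2},\dots,U_2$ have dimensions $0,\dots,4$, and $d(m)=3$. Let $z$ span $U_{-1}$, and let $z'$ span $U_1^\perp$. Then $U_0$ is spanned by $z$ and $\gamma_0z$, and the filtration is adapted exactly when
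\[
\sum_iz_i=0,\qquad\sum_ic_if'(y_i)z_i'=0,\qquad\sum_iy_i^jz_iz_i'=0\quad(j=0,1,2).
\]
The last three equations say that $z_iz_i'=\varepsilon/f'(y_i)$ for some $\varepsilon\in k$. Consider the plane cubic
\[
C:\qquad\sum_iz_i=0,\qquad\sum_ic_i\prod_{j\neq i}z_j=0.
\]
The solutions with $\varepsilon\neq0$ correspond to the points of $C(k)$ with all $z_i\neq0$. If $\varepsilon=0$, then $z$ and $z'$ have complementary supports of size two, and there are six solutions. The cubic $C$ also has exactly six points with a vanishing coordinate. So by \eqref{eqn:Z},
\[
\#\Spr_v(\FF_q)=P(q)+q^3\,\#C(\FF_q).
\]

\medskip\noindent
\textbf{Step 2. The cubic.}
The curve $C$ is smooth at the six points just mentioned. At any other singular point, $c_i/z_i^2$ is independent of $i$. So the only singular point is $(1:1:1:-3)$. Put $z=(1+\epsilon_1,\,1+\epsilon_2,\,1-\epsilon_1-\epsilon_2,\,-3)$. Then
\[
\sum_ic_i/z_i=2(\epsilon_1^2+\epsilon_1\epsilon_2+\epsilon_2^2)+\text{higher order terms}.
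\]
Thus $C$ is an irreducible nodal cubic, whose two branches are defined over $k(\sqrt{-3})$. For $p\equiv2\pmod3$, we get $\#C(\FF_{p^r})=p^r+1-(-1)^r$.

\medskip\noindent
\textbf{Step 3. Weights.}
For such $p$, the number $\#\Spr_v(\FF_{p^r})$ is a polynomial in $p^r$ minus $(-p^3)^r$. By the Grothendieck--Lefschetz formula, $-p^3$ is a Frobenius eigenvalue in some odd cohomological degree. If $\Spr_v$ were pure over $\CC$, then for almost all $p$ every eigenvalue in degree $i$ would have absolute value $p^{i/2}$ \cite{Del75}. This is a contradiction.
\end{proof}

\end{document}
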